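\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,enumerate}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Regularity for energy-transport equations]{Regularity of large solutions to the
energy-transport equations for semiconductor spin transport}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The energy-transport equations with constant momentum relaxation time are a degenerate
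cross-diffusion system for the electron density and temperature. They form the core of the
first spin model of J\"ungel, Shpartko, and Zamponi. It is shown that the particle and energy
densities of entropy solutions are continuous, and that the solutions are classical wherever the
particle density is positive. The result holds in any space dimension, includes the electric field
and Joule heating, and needs neither a smallness condition nor bounds for the temperature.
In particular, vacuum formation is the only way in which a classical solution can break down.
Global solutions with this regularity are constructed for the spin model coupled to the Poisson
equation. The main tool is a Liouville theorem, which follows from a monotonicity formula with two
backward heat kernels, one for each eigenvalue of the diffusion matrix.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

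Energy-transport models describe hot electrons in a semiconductor by their density and
temperature. They are diffusion limits of the Boltzmann equation \cite{BeDe96,Jue09}.
Ben Abdallah and El Hajj \cite{BeEl09} extended them to spin-polarized electrons, and
J\"ungel, Shpartko, and Zamponi \cite{JSZ} extracted explicit systems from this extension.
The first of these systems reads as
\begin{align}
 \pa_t n &= \diver\big(\na(nT)+n\na V\big), \label{1.n}\\
 \frac32\pa_t(nT) &= \frac52\diver\big(\na(nT^2)+nT\na V\big)
   +\big(\na(nT)+n\na V\big)\cdot\na V, \label{1.T}\\
 \pa_t\vec n &= \sum_{j=1}^d\pa_{x_j}\big(\pa_{x_j}(\vec nT)+\vec n\pa_{x_j}V\big)
   -\vec\Omega\times\vec n-\frac{\vec n}{\tau_{\rm sf}}, \label{1.s}\\
 -\lambda_D^2\Delta V &= n-N(x). \label{1.V}
\end{align}
Here, $n$ is the charge density, $T$ the temperature, $\vec n$ the spin-vector density, and $V$
the potential. The magnetization $\vec\Omega(x)$, the doping profile $N(x)$, the spin-flip time
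$\tau_{\rm sf}>0$, and the Debye length $\lambda_D>0$ are given. The spin vector does not act on
the other unknowns. The analytical difficulty therefore lies in the semiclassical system
\eqref{1.n}--\eqref{1.T}. Its diffusion matrix is neither symmetric nor triangular, it degenerates
as $T\to0$, and it is unbounded as $T\to\infty$.

The analysis of energy-transport equations has concentrated on existence. Weak solutions were
obtained for uniformly positive definite diffusion matrices \cite{DGJ97}, for a simplified
temperature equation \cite{JPR13}, for physical coefficients without electric field
\cite{ZaJu15}, and for a model with background heat conduction \cite{FJSZ}. One of the spin
models is solved in \cite{JSZ} after discretization in time. Smooth global solutions are known
near equilibrium \cite{ChHs03}. We know of no regularity result for large solutions of
\eqref{1.n}--\eqref{1.T}. General theory does not provide one: even bounded solutions of uniformly
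parabolic systems may become discontinuous \cite{StJo95}. What can be expected in general is
partial regularity, that is, regularity outside an unspecified closed null set
\cite{BRZ22,GiSt82}.

We show that energy-transport equations behave much better, namely like the scalar porous-medium
equation, whose solutions are continuous and are smooth where they are positive \cite{CaFr79}.
Our results are as follows:
\begin{itemize}
\item For every entropy solution, the moments $n$, $nT$, $nT^2$ are continuous, also at the
vacuum. On the open set $\{n>0\}$, the temperature is positive and the solution is classical.
\item Entropy solutions without field on $\R^d\times(-\infty,0)$ are constant.
\item System \eqref{1.n}--\eqref{1.V} has global solutions with this regularity for large data.
At each time, their vacuum set is a closed null set.
\item A classical solution can break down only by vacuum formation. Without field, the global
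solutions are smooth after a finite time and converge exponentially fast in every $C^k$ norm.
\end{itemize}
We do not decide whether a vacuum can actually form from positive data. Global classical
solvability is reduced to this single question.

The paper is organized as follows. The results and the ideas of the proofs are presented in
Section \ref{sec.main}. Section \ref{sec.ent} introduces the entropies that we need, and Section
\ref{sec.eps} treats solutions close to a positive state. The Liouville theorem is proved in
Section \ref{sec.liou} and the regularity theorem in Section \ref{sec.reg}. Global solutions are
constructed in Section \ref{sec.ex}.

\section{Main results}\label{sec.main}

\subsection{Entropy solutions}

We set $p=nT$, $q=nT^2=p^2/n$, $u=(n,p)$, $E=\na V$, and $\kappa=5/3$. Then
\eqref{1.n}--\eqref{1.T} becomes
\begin{equation}\label{2.sys}
\begin{aligned}
 &\pa_tu=\Delta F(u)+B,\qquad F(u)=(p,\kappa q),\\
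 &B=\Big(\diver(nE),\ \frac73\diver(pE)-\frac23p\diver E+\frac23n|E|^2\Big).
\end{aligned}
\end{equation}
The matrix $F'(u)$ has the eigenvalues $\mu_\pm T$, where
$$
 \mu_\pm=\frac{5\pm\sqrt{10}}3,\qquad \mu_-\approx0.61,\quad\mu_+\approx2.72,
$$
are the roots of $\mu^2=\kappa(2\mu-1)$. We use the variables $U=(\alpha,\beta)\in\R^2$,
\begin{align*}
 \alpha&=\mu_+\log q-\log p=(2\mu_+-1)\log(pn^{-\mu_-}),\\
 \beta&=\log p-\mu_-\log q=(2\mu_--1)\log(n^{\mu_+}/p).
\end{align*}
For $L\in\R$, let $\K_L$ consist of $u=0$ and of all $u\in(0,\infty)^2$ with $\alpha,\beta\le L$.
This set has the form $\{cn^{\mu_+}\le p\le Cn^{\mu_-}\}$. It is compact and convex, and $F$ is
continuous on it if we set $F(0)=0$. The temperature ranges over all of $(0,\infty)$ in $\K_L$.
We show in Section \ref{sec.ex} that positive solutions stay in such a set on bounded time
intervals.

For a smooth function $\eta$ on $(0,\infty)^2$, we write $\eta'$ for the derivative with respect
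to $u$ and $D\eta$ for the derivative with respect to $U$. The associated flux and production are
$$
 \F_\eta=\sum_{i=1}^2\pa_i\eta(u)\na F_i(u),\qquad
 \D_\eta=\sum_{i=1}^2\na\pa_i\eta(u)\cdot\na F_i(u).
$$
They are linear and quadratic in $\na U$, respectively. We call $\eta>0$ an {\em admissible
entropy} if, for some $c,C>0$ and all values of $U$ and $\na U$,
\begin{equation}\label{2.adm}
 |D\eta|+|D^2\eta|\le C\eta,\qquad \D_\eta\ge cT\eta|\na U|^2,
\end{equation}
and if $(T+T^{-1})\eta\to0$ as $u\to0$ in each $\K_L$. We then set $\eta(0)=0$.

\begin{definition}\label{def}
Let $O\subset\R^d\times\R$ be open and $\Gamma:=\|E\|_{L^\infty(O)}+\|\diver E\|_{L^\infty(O)}
<\infty$. A measurable function $u$ on $O$ with values in some $\K_L$ is an {\em entropy solution}
if it solves \eqref{2.sys} in the sense of distributions and has the following properties.
\begin{enumerate}[(i)]
\item $\na\chi(u)\in L^2_{\rm loc}(O)$ for all $\chi\in C_c^\infty((0,\infty)^2)$. This defines
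$\na U$ a.e.\ on $\{n>0\}$.
\item For every admissible entropy, $\D_\eta\in L^1_{\rm loc}(O)$ and, in the sense of
distributions,
\begin{equation}\label{2.ei}
 \pa_t\eta(u)-\diver\F_\eta+\D_\eta\le\eta'(u)\cdot B.
\end{equation}
Here, $\F_\eta$, $\D_\eta$, and $\eta'(u)\cdot B$ are computed by the chain rule on $\{n>0\}$ and
are set to zero on $\{n=0\}$.
\end{enumerate}
\end{definition}

Positive classical solutions satisfy \eqref{2.ei} with equality. The limits of the implicit Euler
scheme of Section \ref{sec.ex} are entropy solutions as well.

\subsection{Regularity}

For $z=(x,t)$, we write $Q_r(z)=B_r(x)\times(t-r^2,t)$ and $Q_r=Q_r(0)$.

\begin{theorem}[Regularity]\label{thm.reg}
Let $d\ge1$ and let $u$ be an entropy solution in $Q_1$ with values in $\K_L$. Then $n$, $nT$, and
$nT^2$ are uniformly continuous in $Q_{1/2}$, with a modulus of continuity that depends only on
$d$, $L$, and $\Gamma$. On the open set $\{n>0\}$, the functions $n$ and $T$ are positive and
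locally H\"older continuous. They are of class $C^\infty$ there if $E$ is.
\end{theorem}

The theorem is local, so it applies to any boundary conditions. It is deduced from the following
rigidity statement.

\begin{theorem}[Liouville property]\label{thm.liou}
Let $d\ge1$ and $E=0$. Every entropy solution in $\R^d\times(-\infty,0)$ is constant.
\end{theorem}

\subsection{Global solutions}

We consider the spin model on the torus $\T^d$.

\begin{theorem}[Global regular solutions]\label{thm.ex}
Let $d\le3$ and let $N$, $\vec\Omega$ be smooth. Let $n^0$, $T^0$, $\vec n^0$ be measurable,
with $n^0$ and $T^0$ bounded from above and below by positive constants, $|\vec n^0|\le n^0$,
and $\int_{\T^d}(n^0-N)dx=0$. Then \eqref{1.n}--\eqref{1.V} has a global distributional solution
with these initial data such that:
\begin{enumerate}[\rm(i)]
\item $u$ is an entropy solution on bounded time intervals, and $|\vec n|\le n$;
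\item $n$, $nT$, $nT^2$, and $\vec n$ are continuous for $t>0$;
\item on $\{n>0\}$, the solution is classical and smooth in $x$, and $T>0$;
\item $\log n(t)\in L^1(\T^d)$ for every $t>0$, so that $\{n(t)=0\}$ is a closed null set.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{coro}
{\rm(i)} Let $d\le3$, and let a classical solution to \eqref{1.n}--\eqref{1.V} on $\T^d$ with
smooth data $n^0,T^0>0$ have a finite maximal existence time $t_*$. Then $n$, $nT$, and $nT^2$
extend continuously to $t=t_*$, and $n(x_*,t_*)=0$ at some point $x_*$.

{\rm(ii)} If \eqref{1.V} is replaced by $V=0$, Theorem \ref{thm.ex} holds in every dimension.
Moreover, $u$ is positive and smooth after a finite time, and it converges exponentially fast to
its mean value in $C^k(\T^d)$ for every $k$.
\end{corollary}

For comparison, the decay obtained in \cite{ZaJu15}, for related field-free models with Dirichlet
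data and energy relaxation, is algebraic and in $L^2$.

\subsection{Ideas of the proofs}

The functions $\alpha$ and $\beta$ are Riemann invariants of $F$, and the sets $\K_L$ are
invariant regions of the type studied by Chueh, Conley, and Smoller \cite{CCS77}. The level sets
of $\alpha$ are strictly convex. Hence, as in the construction of Lax \cite{Lax71}, a large
exponential of $\alpha$ is an entropy, and its production controls both $\na\alpha$ and
$\na\beta$. For harmonic maps and similar diagonal systems, a bounded subsolution of this kind
yields full regularity through the weak Harnack inequality \cite{Caf82,HKW77}. That argument is
not available here. The diffusivities $\mu_\pm T$ are bounded neither from above nor from below,
and the supremum of $\alpha$ may be approached only at states with $T\to\infty$.

Our substitute is a monotonicity formula. Backward heat kernels are a classical device for such
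formulas \cite{Str88}, but the present system has two different diffusivities. We use two
kernels $G^\pm$ with diffusivities $\mu_\pm\bar T(t)$, where $\bar T(t)$ is a mean temperature
defined through $G^+$ itself. We integrate the exponential entropy against $G^+$ and a bump
function of $U$ against $G^-$. Near the supremum of $\alpha$, the sum of the two integrals is
monotone, because the choice of $\bar T$ makes all error terms quadratic. The formula is
invariant under the scalings of the equations, so it does not see how close the solution is to
the vacuum.

The formula gives Theorem \ref{thm.liou}. By compactness, entropy solutions then have uniformly
vanishing mean oscillation. An excess-decay argument in the spirit of \cite{BRZ22,GiSt82} turns
this into continuity. For Theorem \ref{thm.ex}, we discretize in time and solve for the flux
variables $(p,q)$, following \cite{JSZ,ZaJu15}.

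\section{Entropy structure}\label{sec.ent}

In this section and the next, $c$ and $C$ denote generic positive constants.

\subsection{Diagonal form}

For smooth positive $u$, we have
$$
 (\log p)'\cdot\Delta F(u)=\kappa T\frac{\Delta q}q,\qquad
 (\log q)'\cdot\Delta F(u)=T\Big(2\kappa\frac{\Delta q}q-\frac{\Delta p}p\Big).
$$
Since $\mu_\pm^2=\kappa(2\mu_\pm-1)$, it follows that
\begin{equation}\label{3.diag}
\begin{aligned}
 \alpha'\cdot\Delta F(u)&=\mu_+T(\Delta\alpha+A_+),& A_+&=\mu_+|\na\log q|^2-|\na\log p|^2,\\
 \beta'\cdot\Delta F(u)&=\mu_-T(\Delta\beta+A_-),& A_-&=|\na\log p|^2-\mu_-|\na\log q|^2.
\end{aligned}
\end{equation}
The $A_\pm$ are quadratic forms in $\na U$ with constant coefficients. If $\na\alpha=0$, then
$A_+=-\mu_+(\mu_+-1)|\na\log q|^2$. Thus,
\begin{equation}\label{3.gn}
 A_+\le C|\na\alpha|^2-c|\na\beta|^2.
\end{equation}
We also note that
$$
 \log T=\frac{(1-\mu_-)\alpha-(\mu_+-1)\beta}{\mu_+-\mu_-},\qquad|\log T|\le|\alpha|+|\beta|.
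$$
From \eqref{3.diag}, we obtain for any smooth $\eta$
\begin{equation}\label{3.FD}
\begin{aligned}
 \F_\eta&=T(\mu_+\eta_\alpha\na\alpha+\mu_-\eta_\beta\na\beta),\\
 \D_\eta&=\mu_+T\big(\na\eta_\alpha\cdot\na\alpha+\eta_\alpha(\na\log T\cdot\na\alpha-A_+)\big)\\
 &\quad+\mu_-T\big(\na\eta_\beta\cdot\na\beta+\eta_\beta(\na\log T\cdot\na\beta-A_-)\big).
\end{aligned}
\end{equation}

The system is invariant under $u\mapsto u(rx,r^2t)$, $E\mapsto rE(rx,r^2t)$. For $r\le1$, this
replaces $\Gamma$ by a number not larger than $r\Gamma$. If $E=0$, the system is also invariant
under $(n,T)\mapsto(an,bT)(x,bt)$ for $a,b>0$. These maps act on $U$ as arbitrary translations.
All these transformations preserve the class of entropy solutions.

\subsection{Admissible entropies}

Fix a smooth function $0<w\le1$ with $w=1$ on $[-2,2]$ and $w(y)=e^{-|y|}$ for large $|y|$. Fix
also cutoff functions $0\le g_1,g_2\le1$ such that $g_1=1$ on $[-2,2]$,
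$\operatorname{supp}g_1\subset(-3,3)$, $g_2=1$ near zero, and $\operatorname{supp}g_2\subset(-1,1)$.
For $K\ge6$, we set
\begin{equation}\label{3.eta}
\begin{aligned}
 &X=K^3\alpha,\quad Y=K\beta,\qquad \eta=e^Xw(Y),\quad g=g_1(X)g_2(Y),\\
 &\D=T\eta\big(|\na X|^2+K|\na Y|^2\big).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem.eta}
There are constants $c,C,\Lambda_0>0$, independent of $K$, such that for all large $K$,
$$
 \D_\eta\ge c\D,\qquad|\D_g|\le C\D,
$$
and $\eta$ and $\Lambda_0\eta+g$ are admissible. Every admissible entropy is strictly convex as a
function of $u$.
\end{lemma}

\begin{proof}
We have $\eta_\alpha=K^3\eta$ and $|\eta_Y|+|\eta_{YY}|\le C\eta$. By \eqref{3.gn},
$\na\log T\cdot\na\alpha-A_+\ge c|\na\beta|^2-C|\na\alpha|^2$. Therefore, \eqref{3.FD} gives
$$
 \frac{\D_\eta}{T\eta}\ge\mu_+|\na X|^2+cK|\na Y|^2-C|\na X||\na Y|-C|\na Y|^2-CK^{-3}|\na X|^2.
$$
This proves the first bound for large $K$. The second one follows from \eqref{3.FD}, because
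$K^3|\na U|^2\le|\na X|^2+K|\na Y|^2$ and $\eta\ge e^{-3}$ on the support of $g$. On $\K_L$, the
function $\eta$ is bounded by a multiple of $e^{-|X|-|Y|}$, so $(T+T^{-1})\eta\to0$ as $u\to0$.
Hence $\eta$ is admissible, and so is $\Lambda_0\eta+g$ for large $\Lambda_0$.

For any admissible entropy, the matrix $S=\eta''F'+(F')^\top\eta''$ is positive definite by
\eqref{2.adm}. Since the eigenvalues of $F'$ are positive,
$\eta''=\int_0^\infty e^{-s(F')^\top}Se^{-sF'}ds$ is positive definite too.
\end{proof}

\subsection{Compactness}

Let $\eta$ be any admissible entropy. The chain rule gives
\begin{equation}\label{3.B}
 \eta'\cdot B=n\eta_n(E\cdot\na\log n+\diver E)
 +p\eta_p\Big(\frac73E\cdot\na\log p+\kappa\diver E+\frac{2|E|^2}{3T}\Big).
\end{equation}
As $(T+T^{-1})\eta$ is bounded on $\K_L$, we infer that
\begin{equation}\label{3.bd}
 |\F_\eta|\le C\sqrt{\D_\eta},\qquad|\eta'\cdot B|\le C\Gamma\big(1+\Gamma+\sqrt{\D_\eta}\big).
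\end{equation}
Moreover, $\na\eta(u)=D\eta\cdot\na U\in L^2_{\rm loc}$, as one sees by multiplying $\eta$ by
cutoffs $\chi(U/j)$ and letting $j\to\infty$. Testing \eqref{2.ei} with $\varphi^2$ yields
\begin{equation}\label{3.cac}
 \iint\D_\eta\varphi^2dxdt\le C\iint\big(|\pa_t\varphi^2|+|\na\varphi|^2+\varphi^2\big)dxdt.
\end{equation}

We use the following form of the Aubin--Lions lemma, which is proved by mollification in $x$.
A bounded sequence in $L^2$ is relatively compact, locally in space, if its spatial translates are
equicontinuous in $L^2$ and its time derivatives are bounded in $L^2(H^{-s})$ for some $s$.

\begin{lemma}\label{lem.comp}
Let $u_k$ be entropy solutions with values in the same $\K_L$. Assume that $E_k$ and $\diver E_k$
are uniformly bounded and converge a.e. Then a subsequence of $(u_k)$ converges a.e.\ to an
entropy solution, and the local integrals of $\D_\eta$ are lower semicontinuous along it.
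\end{lemma}

\begin{proof}
By \eqref{3.cac}, $\na(\chi(u_k)u_k)$ is bounded in $L^2_{\rm loc}$ for each cutoff $\chi$ as in
Definition \ref{def}. The maps $u\mapsto\chi(u)u$ approximate the identity uniformly on $\K_L$.
Thus, the spatial translates of $u_k$ are equicontinuous, and \eqref{2.sys} bounds $\pa_tu_k$.
We obtain a.e.\ convergence of a subsequence and can pass to the limit in \eqref{2.sys}.

The functions $\sqrt{T_k\eta(u_k)}\na U_k$ are bounded in $L^2_{\rm loc}$. By truncation, every
weak limit equals $\sqrt{T\eta(u)}\na U$ on $\{n>0\}$. In $\F_\eta$ and in \eqref{3.B}, they are
multiplied by continuous functions of $u_k$ that vanish at $u=0$. Hence these terms converge
weakly. Finally, we use $\D_\eta\ge\chi(u_k)^2\D_\eta$, weak lower semicontinuity, and the limit
$\chi\uparrow1$.
\end{proof}

\section{Regularity near positive states}\label{sec.eps}

We denote by $(u)_{z,r}$ the mean value of $u$ over $Q_r(z)$ and introduce the excess
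$$
 \Phi(z,r)=\frac1{|Q_r|}\int_{Q_r(z)}|u-(u)_{z,r}|^2dxdt+r\Gamma.
$$
We omit $z$ if $z=0$. The next lemma allows the solution to touch the vacuum inside the cylinder.

\begin{lemma}\label{lem.eps}
Let $\CC\subset\K_L\setminus\{0\}$ be compact. There are $\eps_0,C>0$, depending on $d$, $L$, and
$\CC$, with the following property. If $u$ is an entropy solution in $Q_1$ with values in $\K_L$,
$(u)_1\in\CC$, and $\Phi(1)\le\eps_0^2$, then
$$
 \|u-(u)_1\|_{C^{1/4,1/8}(Q_{1/2})}\le C\Phi(1)^{1/2}.
$$
\end{lemma}

\begin{proof}
Set $\bar u=(u)_1$ and $\eps^2=\Phi(1)\le1$. Fix an admissible entropy $\eta$ and a cutoff
$0\le\chi\le1$ in $C_c^\infty((0,\infty)^2)$ that equals one near $\CC$.

{\em Step 1: Caccioppoli inequality.} Since $\eta$ is strictly convex and continuous on $\K_L$,
the relative entropy $H=\eta(u)-\eta(\bar u)-\eta'(\bar u)\cdot(u-\bar u)$ is comparable to
$|u-\bar u|^2$ on $\K_L$. We subtract $\eta'(\bar u)$ times \eqref{2.sys} from \eqref{2.ei}:
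$$
 \pa_tH+\D_\eta\le\diver\big(\F_\eta-\eta'(\bar u)\na(\chi F)(u)\big)
 -\Delta\big(\eta'(\bar u)\cdot((1-\chi)F)(u)\big)+\big(\eta'(u)-\eta'(\bar u)\big)\cdot B.
$$
The expression under the divergence is bounded by $C|u-\bar u|\sqrt{\D_\eta}$. Indeed, it equals
$(\eta'(u)-\eta'(\bar u))\na F(u)$ for $u$ near $\bar u$, and \eqref{3.bd} applies elsewhere.
The expression under the Laplacian is bounded by $C|u-\bar u|^2$. The term $\eta'(u)\cdot B$ is
estimated by \eqref{3.bd}, and $\eta'(\bar u)\cdot B$ contributes $O(\Gamma)$ after an integration
by parts. Testing with the square of a cutoff, we find that
\begin{equation}\label{4.cac}
 \operatorname*{ess\,sup}_{-9/16<t<0}\int_{B_{3/4}}|u-\bar u|^2dx+\int_{Q_{3/4}}\D_\eta dxdt
 \le C\eps^2.
\end{equation}

{\em Step 2: decay of the excess.} We claim that $\Phi(\theta)\le\theta^{1/2}\Phi(1)$ for some
$\theta\in(0,1/4)$ if $\eps_0$ is small. Consider a sequence of solutions with $\eps_k\to0$ and
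$\bar u_k\to\bar u\in\CC$, and let $v_k=(u_k-\bar u_k)/\eps_k$. By \eqref{4.cac}, the functions
$\chi(u_k)v_k$ and $(1-\chi(u_k))/\eps_k$ are bounded in $L^\infty(L^2)\cap L^2(H^1)$, hence in
$L^{2+4/d}(Q_{3/4})$. The second function dominates $c|v_k-\chi(u_k)v_k|$ and is supported on a set
of measure $O(\eps_k^2)$. Therefore, $v_k-\chi(u_k)v_k\to0$ in $L^2$, and the spatial translates
of $v_k$ are equicontinuous.

Taylor's formula holds on all of $\K_L$ with a quadratic remainder, so
$$
 \pa_tv_k=\Delta\big(F'(\bar u_k)v_k+O(\eps_k|v_k|^2)\big)+B_k/\eps_k.
$$
The last term is $O(\eps_k)$ in $W^{-1,\infty}$, since $\Gamma_k\le\eps_k^2$. Thus, a subsequence
converges strongly in $L^2(Q_{1/2})$ to a solution of $\pa_tv=F'(\bar u)\Delta v$. This system
decouples into two heat equations. Hence the mean square oscillation of $v$ over $Q_\theta$ is at
most $C\theta^2$, and $\limsup\Phi_k(\theta)/\eps_k^2\le C\theta^2+\theta$. We fix $\theta$ such
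that this is less than $\theta^{1/2}$. The claim follows by contradiction.

{\em Step 3: iteration.} We apply Step 2, for a slightly larger set $\CC$, to the cylinders
$Q_{\theta^j/2}(z)$ with $z\in Q_{1/2}$. The excess decays geometrically, so the mean values move
by at most $C\eps$ in total and remain in the larger set. This gives
$\Phi(z,r)\le C\eps^2r^{1/2}$ for $r\le1/2$. Campanato's criterion finishes the proof.
\end{proof}

\section{The Liouville theorem}\label{sec.liou}

We prove Theorem \ref{thm.liou}. We use the functions in \eqref{3.eta} and a further parameter
$\Lambda$. In Steps 1--4, the constants $c$, $C$ depend only on $d$. In particular, they do not
depend on $K$, $\Lambda$, or $L$. The parameters $K$ and $\Lambda$ are fixed in Step 4, in terms
of $d$ only.

\begin{proof}[Proof of Theorem \ref{thm.liou}]
We may assume that $\{n>0\}$ has positive measure.

{\em Step 1: normalization and kernels.} After a translation of $U$, the essential supremum of
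$\alpha$ on $\{n>0\}$ is zero. Then $X\le0$ and $\eta\le1$. Choose a Lebesgue point $t_0$ of
$t\mapsto u(t)\in L^1_{\rm loc}$ and a Lebesgue point $x_0$ of $u(t_0)$ such that $n(x_0,t_0)>0$
and $X(x_0,t_0)\ge-1/(8\Lambda)$. After translations of $x$ and $\beta$, we have $x_0=0$ and
$Y(0,t_0)=0$.

Set $\chi=g_1(X)g_1(Y)$ and $\widetilde T=1+\chi(T-1)$, with $\widetilde T=1$ on the vacuum. Since
$|\log T|\le(|X|+|Y|)/K$, we have for large $K$
\begin{equation}\label{5.Tt}
 |\widetilde T-1|\le\frac CK\le\frac12,\qquad|\na\widetilde T|^2\le\frac C{K^2}\D.
\end{equation}
For $t\le t_0$, we define
$$
 G^\pm(x,t)=\big(4\pi\mu_\pm s(t)\big)^{-d/2}\exp\Big(-\frac{|x|^2}{4\mu_\pm s(t)}\Big),
 \qquad\bar T(t)=\int_{\R^d}\widetilde TG^+dx,
$$
where $s$ solves $s'=-\bar T$ and $s(t_0)=s_0>0$. The right-hand side of this differential equation
is measurable in $t$, Lipschitz continuous in $s\ge s_0$, and takes values in $[-3/2,-1/2]$. Hence
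$s$ exists for all $t\le t_0$ and is comparable to $s_0+t_0-t$. By construction,
$\pa_tG^\pm+\mu_\pm\bar T\Delta G^\pm=0$. As $\mu_-<\mu_+$,
\begin{equation}\label{5.G}
 G^-\le CG^+,\qquad\frac{|\na G^\pm|^2}{G^+}\le C\varrho,\qquad
 \mbox{where }\varrho=\frac1s\Big(1+\frac{|x|^2}s\Big)G^+.
\end{equation}
For bounded $f$ and $\bar f=\int fG^+dx$, it holds that
\begin{equation}\label{5.poi}
 \int_{\R^d}|f-\bar f|^2\varrho\,dx\le C\int_{\R^d}|\na f|^2G^+dx.
\end{equation}
This follows from the Gaussian Poincar\'e inequality and an integration by parts in
$\int(f-\bar f)^2x\cdot\na G^+dx$.

{\em Step 2: the functional.} We set
$$
 I(t)=\Lambda\int_{\R^d}\eta G^+dx+\int_{\R^d}gG^-dx\le\Lambda+1.
$$
At $(0,t_0)$, we have $\Lambda\eta+g\ge\Lambda+7/8$. Thus, $I(t_0)>\Lambda+3/4$ if $s_0$ is small.
We write the integrand of $I$ as
$$
 (\Lambda_0\eta+g)G^-+\eta(\Lambda G^+-\Lambda_0G^-).
$$
For large $\Lambda$, both summands are products of an admissible entropy and a nonnegative
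function. Therefore, \eqref{2.ei} applies to each of them. Gaussians are allowed as test functions,
since the integrals of $\D$ over $B_R$ and a bounded time interval grow at most polynomially in
$R$, by \eqref{3.cac}. We obtain, in the sense of distributions,
\begin{equation}\label{5.dI}
 \frac{dI}{dt}\le-\int_{\R^d}\big(\Lambda\D_\eta G^++\D_gG^-
 +\Lambda R^+\cdot\na G^++R^-\cdot\na G^-\big)dx,
\end{equation}
where, by \eqref{3.FD},
\begin{align*}
 R^+&=\F_\eta-\mu_+\bar T\na\eta=\mu_+(T-\bar T)\eta\na X+(\mu_-T-\mu_+\bar T)\eta_Y\na Y,\\
 R^-&=\F_g-\mu_-\bar T\na g=\mu_-(T-\bar T)g_Y\na Y+(\mu_+T-\mu_-\bar T)g_X\na X.
\end{align*}

{\em Step 3: the error terms.} Let $\B$ be the complement of $\{n>0,\ |X|<2,\ |Y|<2\}$. Outside
$\B$, we have $\eta_Y=g_X=0$ and $T=\widetilde T$. So the terms that reflect the difference of the
two diffusivities are supported in $\B$. From $\eta\le Ce^{-|X|-|Y|}$,
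$|\log T|\le(|X|+|Y|)/K$, and $|\bar T-1|\le C/K$, we deduce that everywhere
$$
 \eta\Big(T+\frac1T\Big)\le C,\qquad\eta\frac{(T-\bar T)^2}T\le\frac C{K^2}.
$$
Recalling the factor $K$ in front of $|\na Y|^2$ in $\D$, we arrive at
$$
 |R^+|^2\le C\D\big(|\widetilde T-\bar T|^2+K^{-1}1_\B\big),\qquad
 |R^-|^2\le C\D\big(|\widetilde T-\bar T|^2+1_\B\big).
$$
We insert these bounds into \eqref{5.dI} and use Lemma \ref{lem.eta}, \eqref{5.G}, and Young's
inequality. For large $\Lambda$, the result is
\begin{equation}\label{5.dI2}
 \frac{dI}{dt}\le-c\Lambda\int_{\R^d}\D G^+dx+C\Lambda\int_{\R^d}|\widetilde T-\bar T|^2\varrho\,dx
 +C\Big(\frac\Lambda K+\frac1\Lambda\Big)\int_{\R^d}1_\B\varrho\,dx.
\end{equation}
In particular, $dI/dt\le C\Lambda/s$. By the definition of $\bar T$, \eqref{5.poi}, and
\eqref{5.Tt},
\begin{equation}\label{5.e1}
 \int_{\R^d}|\widetilde T-\bar T|^2\varrho\,dx\le\frac C{K^2}\int_{\R^d}\D G^+dx.
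\end{equation}

{\em Step 4: monotonicity.} Let $t$ be such that $I(t)\ge\Lambda+3/4$. Then
$\int(1-g)G^-dx\le1/4$ and $\int(1-\eta)G^+dx\le1/(4\Lambda)$. The first inequality shows that
$\{n>0,\ |Y|<1\}$ has $G^-$-measure at least $3/4$. By the second one and \eqref{5.G},
$\{X\le-1\}$ has $G^-$-measure at most $C/\Lambda\le1/4$. Using \eqref{5.G} once more, we conclude
that
\begin{equation}\label{5.core}
 \int_{\{n>0,\ |X|<1,\ |Y|<1\}}G^+dx\ge c.
\end{equation}
Let $f$ be a smooth function of $(X,Y)$ that vanishes on $[-1,1]^2$ and equals one outside
$(-2,2)^2$ and on the vacuum. Then $f=1$ on $\B$ and $|\na f|^2\le C\D$. By \eqref{5.core},
$c\bar f^2\le\int|f-\bar f|^2G^+dx$. Hence \eqref{5.poi} gives
\begin{equation}\label{5.e2}
 \int_{\R^d}1_\B\varrho\,dx\le2\int_{\R^d}|f-\bar f|^2\varrho\,dx+\frac Cs\bar f^2
 \le C\int_{\R^d}\D G^+dx.
\end{equation}
We insert \eqref{5.e1} and \eqref{5.e2} into \eqref{5.dI2} and fix $\Lambda$ and $K$ sufficiently
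large. This yields the monotonicity formula
\begin{equation}\label{5.mono}
 \frac{dI}{dt}+\int_{\R^d}\D G^+dx\le0
\end{equation}
on every interval on which $I\ge\Lambda+3/4$ a.e.

This condition persists backward in time. Indeed, the bound $dI/dt\le C\Lambda/s_0$ shows that it
holds on some interval $(t_1,t_0)$. On this interval, $I\ge I(t_0)>\Lambda+3/4$ by \eqref{5.mono}.
The same one-sided bound then extends the interval to the left by a fixed amount. Consequently,
\eqref{5.core} holds for a.e.\ $t<t_0$, and
\begin{equation}\label{5.fin}
 \int_{-\infty}^{t_0}\int_{\R^d}\D G^+dxdt\le1.
\end{equation}

{\em Step 5: blow-down.} Let $u_R(x,t)=u(Rx,R^2t)$. Since $s(t)$ is comparable to $|t|$ as
$t\to-\infty$, the convergence of the integral \eqref{5.fin} implies that the production $\D$ of
$u_R$ tends to zero in $L^1_{\rm loc}(\R^d\times(-\infty,0))$ as $R\to\infty$. By Lemma
\ref{lem.comp}, a subsequence converges a.e.\ to an entropy solution $u_\infty$ whose truncations
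have vanishing gradients. Thus, $u_\infty$ does not depend on $x$, and by \eqref{2.sys}, it does
not depend on $t$ either. Estimate \eqref{5.core} shows that $u_\infty\ne0$.

We can therefore apply Lemma \ref{lem.eps} to $u_R$ for large $R$ in the subsequence. It follows
that the oscillation of $u$ over $Q_{R/2}$ tends to zero. Hence $u$ is constant.
\end{proof}

\section{Proof of the regularity theorem}\label{sec.reg}

\begin{proof}[Proof of Theorem \ref{thm.reg}]
{\em Step 1: vanishing mean oscillation.} We claim that for every $\eps>0$, there is
$r_1\in(0,1/2)$, depending only on $\eps$, $d$, $L$, and $\Gamma$, such that
\begin{equation}\label{6.vmo}
 \Phi(z,r)\le\eps^2\quad\mbox{for all }z\in Q_{1/2},\ r\le r_1.
\end{equation}
Otherwise, there are solutions $u_k$, points $z_k$, and radii $r_k\to0$ for which \eqref{6.vmo}
fails. We rescale $Q_{r_k}(z_k)$ to $Q_1$. The rescaled domains exhaust $\R^d\times(-\infty,0)$,
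and the rescaled fields and their divergences tend to zero uniformly. By Lemma \ref{lem.comp} and
Theorem \ref{thm.liou}, a subsequence converges a.e.\ to a constant. Then its excess on $Q_1$
tends to zero, which is a contradiction.

{\em Step 2: continuity.} Let $\sigma\in(0,1)$ and $\CC=\{u\in\K_L:n\ge\sigma\}$. Choose $\eps$ so
small that Lemma \ref{lem.eps} applies for this set and yields a bound not larger than $\sigma$.
We also require that \eqref{6.vmo} implies $|(u)_{z,r/2}-(u)_{z,r}|\le\sigma$. Let $z\in Q_{1/2}$
be a Lebesgue point of $u$ and consider the radii $r=2^{-j}r_1$. There are three cases.
\begin{itemize}
\item If $(n)_{z,r_1}\ge\sigma$, Lemma \ref{lem.eps} gives $|u(z)-(u)_{z,r_1}|\le\sigma$.
\item If $(n)_{z,r}<\sigma$ for all these radii, then $n(z)\le\sigma$.
\item Otherwise, let $r<r_1$ be the largest of these radii with $(n)_{z,r}\ge\sigma$. Then
$(n)_{z,r}\le2\sigma$, and Lemma \ref{lem.eps}, applied in $Q_r(z)$, gives $n(z)\le3\sigma$.
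\end{itemize}
In the last two cases, the first components of both $u(z)$ and $(u)_{z,r_1}$ are at most $3\sigma$.
Since $p\le Cn^{\mu_-}$ on $\K_L$, we have in all cases
$$
 |u(z)-(u)_{z,r_1}|\le C\sigma^{\mu_-},
$$
where $C$ depends only on $L$. The map $z\mapsto(u)_{z,r_1}$ is Lipschitz continuous, with a
constant depending only on $d$, $L$, and $r_1$. As $\sigma$ is arbitrary, $u$ has a uniformly
continuous representative with a modulus as stated. The same holds for $q$, which is a continuous
function on $\K_L$.

{\em Step 3: higher regularity.} Near a point with $n>0$, the values of $u$ stay in a compact
subset of $(0,\infty)^2$, and Lemma \ref{lem.eps} shows that $u$ is H\"older continuous. There, $u$
is a weak solution in $L^2(H^1)$ of $\pa_tu=\diver(F'(u)\na u)+B$. The coefficient matrix is
H\"older continuous and has distinct positive eigenvalues. After freezing and diagonalizing it, the
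interior Schauder estimates for the heat equation \cite{LSU68} apply. The usual bootstrap gives
$u\in C^\infty$ if $E$ is smooth.
\end{proof}

\begin{remark}
Without field, Theorems \ref{thm.reg} and \ref{thm.liou} extend to the family
$$
 \pa_tn=\Delta(nT^\gamma),\qquad\pa_t(nT)=\Big(1+\frac23\gamma\Big)\Delta(nT^{1+\gamma}),
 \qquad0<\gamma\le1,
$$
which is the principal part of the models in \cite{ZaJu15} and includes the Lyumkis model
$\gamma=1/2$. Let $k_-<1<k_+$ be the roots of $k^2-(\frac83+\frac23\gamma)k+1+\frac23\gamma$.
In the definitions of $\alpha$, $\beta$, and $A_\pm$ in terms of $(p,q)$, replace $(p,q,\mu_\pm)$
by $(nT^\gamma,nT^{1+\gamma},k_\pm)$. Then \eqref{3.diag} holds with the diffusivities
$(1+\gamma(k_\pm-1))T^\gamma$, and \eqref{3.gn} holds since $k_+>1$. The sets $\K_L$ are again
compact and convex, because $k_->\gamma/(1+\gamma)$. The proofs are unchanged, with $T^\gamma$ in
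place of $T$.
\end{remark}

\section{Existence analysis}\label{sec.ex}

\begin{proof}[Proof of Theorem \ref{thm.ex}]
{\em Step 1: time discretization.} Let $h>0$ be small. Choose a smooth function $Z$ with $Z=0$ on
$[0,h]$ such that $\zeta:=Z'$ takes values in $[0,1]$ and equals one on $[2h,\infty)$. Let $u_0$
and $\vec n_0$ be mollifications of the initial data at scale $h$. Given a smooth positive
$u_{k-1}$, we solve $-\lambda_D^2\Delta V_k=n_{k-1}-N$ and set $E=E_k=\na V_k$. We then look for a
smooth positive solution $u=u_k$ of
\begin{equation}\label{7.sch}
\begin{aligned}
 &\frac{u-u_{k-1}}h=\Delta F(u)+B_h,\\
 &B_h=\Big(\diver(Z(n)E),\ \zeta(n)\Big(\frac73\na p\cdot E+\frac23n|E|^2\Big)
 +\kappa\frac{Z(n)}np\diver E\Big).
\end{aligned}
\end{equation}
The mass is conserved, so the Poisson equation is solvable. Note that
$\diver E\le\lambda_D^{-2}\max N$.

{\em Step 2: invariant regions.} Let $\mu=\mu_\pm$, $\ell=\log p-\mu\log n$, and $\xi=\na\log p$.
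At a critical point of $\ell$, we have $\xi=\mu\na\log n$, and \eqref{3.diag} gives
$$
 \ell'\cdot(\Delta F+B_h)=\frac\kappa\mu T\Delta\ell+(\mu-1)T|\xi|^2
 +\zeta\Big(\frac43\xi\cdot E+\frac{2|E|^2}{3T}\Big)+(\kappa-\mu)\frac Zn\diver E.
$$
For $\mu=\mu_+$, the sum of the two middle terms is nonnegative, since $\mu_+-1>2/3$. For
$\mu=\mu_-$, it is at most $C|E|^2/T$. Moreover, $\mu_-<\kappa<\mu_+$.

Set $a=pn^{-\mu_-}$ and $b=n^{\mu_+}/p$, and let $a_k$, $b_k$ be their maxima at step $k$. The
functions $a^3$ and $b$ are convex in $u$, and $1/T=n^{1-\mu_-}/a$. Evaluating \eqref{7.sch} at the
maximum points, we obtain
\begin{equation}\label{7.ab}
 b_k-b_{k-1}\le Chb_k,\qquad
 a_k^3-a_{k-1}^3\le Ch\big(a_k^3+a_k^2\|E_k\|_\infty^2\|n_k\|_\infty^{1-\mu_-}\big).
\end{equation}
Here, $C$ depends only on $N$ and $\lambda_D$, and the right-hand sides can be replaced by zero if
$E_k=0$. The first inequality bounds $b_k$ on bounded time intervals. Next,
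$n^{\mu_+-\mu_-}=ab$. Since $d\le3$ and the mass is fixed,
$\|E_k\|_\infty\le C(1+\|n_{k-1}\|_\infty^{2/3})$. As $\frac43+1-\mu_-<\mu_+-\mu_-$, Young's
inequality yields
$$
 a_k^3-a_{k-1}^3\le Ch(1+a_k^3+a_{k-1}^3).
$$
By Gronwall's lemma, on every bounded time interval, all $u_k$ take values in a set $\K_L$ that
is independent of small $h$. Consequently, $E_k$ and $\diver E_k$ are uniformly bounded.

{\em Step 3: solvability of the scheme.} In terms of $v=F(u)$, \eqref{7.sch} is the fixed-point
equation
$$
 v=(1-\Delta)^{-1}\big(v+h^{-1}(u_{k-1}-F^{-1}(v))+B_h\big)
$$
on the set of positive functions in $C^1(\T^d;\R^2)$. The right-hand side is a compact map, and
its fixed points are smooth. For $\sigma\in[0,1]$, we replace $E$ by $\sigma E$ and $u_{k-1}$ by
$\sigma u_{k-1}+(1-\sigma)\bar u$, where $\bar u$ is a positive constant.

For fixed $E$ and small $h$, \eqref{7.ab} bounds $a$ and $b$ uniformly in $\sigma$, since
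$1-\mu_-<\mu_+-\mu_-$. At a minimum point of $p$, either $n\ge h$, or the drift term vanishes and
the first equation shows that $n\ge\min\{\min n_{k-1},\bar n\}$. Together with
$p=n^{\mu_+}/b$ and $n^{\mu_-}=p/a$, this bounds $p$ and $n$ from below. Since $B_h$ is at most
linear in $\na v$, elliptic estimates give a uniform $C^1$ bound.

For $\sigma=0$, \eqref{7.ab} implies that $n\le\bar n$ and $p\le\bar p$. The mean value of $u$ is
$\bar u$, so $u=\bar u$. The linearization $1-hF'(\bar u)\Delta$ is invertible. Hence the
Leray--Schauder degree is nonzero, and \eqref{7.sch} has a solution.

{\em Step 4: entropy estimates.} Every smooth convex $\eta$ satisfies
\begin{equation}\label{7.ei}
 \frac{\eta(u_k)-\eta(u_{k-1})}h-\diver\F_\eta+\D_\eta\le\eta'(u_k)\cdot B_h.
\end{equation}
For admissible entropies, which are convex by Lemma \ref{lem.eta}, the bounds \eqref{3.bd} remain
valid with $B_h$. Thus, $\D_\eta$ is bounded in $L^1$.

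We also use $\eta_0=-\kappa\log n-\log p$. A direct computation gives
$\D_{\eta_0}=2\kappa T|\xi|^2$ and
$$
 \eta_0'\cdot B_h=-\kappa E\cdot\na\int_1^n\frac{\zeta(y)}ydy
 -\zeta\Big(\frac73\xi\cdot E+\frac{2|E|^2}{3T}\Big)-2\kappa\frac Zn\diver E.
$$
The middle term is at most $\frac{49}{24}T|\xi|^2$, and $\frac{49}{24}<2\kappa$. After an
integration by parts, the integral of the first term is at most $C\int|\log n|dx$. Since
$|\log n|\le C+\eta_0$ on $\K_L$, Gronwall's lemma shows that, on bounded time intervals,
\begin{equation}\label{7.log}
 \sup_k\int_{\T^d}|\log n_k|dx+h\sum_k\int_{\T^d}\frac{|\na p_k|^2}{n_kp_k}dx\le C.
\end{equation}

{\em Step 5: the limit $h\to0$.} Let $u_h$ be the piecewise constant interpolation in time. The
proof of Lemma \ref{lem.comp} applies, with difference quotients in place of time derivatives.
Thus, a subsequence converges a.e.\ to some $u$. Along a further subsequence, the fields and
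their divergences converge a.e.\ too, and \eqref{1.V} holds in the limit. By \eqref{7.log}, $n>0$
a.e., and $\na p_h$ is bounded in $L^2$. Hence $\zeta(n_h)\to1$ and $Z(n_h)/n_h\to1$ a.e. We can
pass to the limit in \eqref{7.sch} and \eqref{7.ei}, and $u$ is an entropy solution with the given
initial data.

{\em Step 6: the spin vector.} We define $\vec n_k$ by
$$
 \frac{\vec n_k-\vec n_{k-1}}h=\Delta(T_k\vec n_k)
 +\sum_{j=1}^d\pa_{x_j}\Big(\frac{Z(n_k)}{n_k}\vec n_k\pa_{x_j}V_k\Big)
 -\vec\Omega\times\vec n_k-\frac{\vec n_k}{\tau_{\rm sf}}.
$$
By the equation for $n_k$, this is equivalent to the following equation for
$\vec s_k=\vec n_k/n_k$:
$$
 n_{k-1}\frac{\vec s_k-\vec s_{k-1}}h=p_k\Delta\vec s_k+\big(2\na p_k+Z(n_k)E_k\big)\cdot\na\vec s_k
 -n_k\Big(\vec\Omega\times\vec s_k+\frac{\vec s_k}{\tau_{\rm sf}}\Big).
$$
The maximum principle for $|\vec s_k|^2$ gives $\max|\vec s_k|\le\max|\vec s_{k-1}|\le1$. By the
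Fredholm alternative, it also gives solvability. If $\vec s$ is a weak-$*$ limit of the
interpolations, then $\vec n=n\vec s$ and $\vec nT=p\vec s$ solve \eqref{1.s}. This proves (i).

{\em Step 7: regularity.} By Theorem \ref{thm.reg}, $n$, $p$, and $q$ are continuous for $t>0$, and
$u$ is locally H\"older continuous on $\{n>0\}$. Statement (iv) follows from \eqref{7.log},
continuity, and Fatou's lemma. Up to a function of $t$, we have
$\lambda_D^2\pa_tV=-p-\Delta^{-1}\diver(nE)$, which is bounded. Thus, $E$ is H\"older continuous.
On $\{n>0\}$, we alternate interior elliptic estimates for $V$ with the Schauder estimates for $u$.
This shows that all spatial derivatives of $u$ and $V$ are locally H\"older continuous. Then
\eqref{1.s} is a linear parabolic system with regular coefficients on this set, and (iii) follows.
Finally, $\vec n$ is continuous at the vacuum, because $|\vec n|\le n$.
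\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
(i) Step 2 above applies to classical solutions, with time derivatives in place of difference
quotients. Hence $u$ takes values in some $\K_L$ on $[0,t_*)$, and $\Gamma<\infty$. By Theorem
\ref{thm.reg}, $n$, $p$, and $q$ are uniformly continuous up to $t_*$. Suppose that $n(t_*)>0$ on
$\T^d$. Then Lemma \ref{lem.eps} and the estimates of Step 7 bound all spatial derivatives up to
$t_*$, while $n$ and $T$ stay between positive constants. Local existence for parabolic systems
extends the solution beyond $t_*$, which is a contradiction.

(ii) If $V=0$, then $a_k$ and $b_k$ are nonincreasing. The restriction on $d$ is not needed, and
$L$ does not depend on time. Inequality \eqref{2.ei} gives
$\int_1^\infty\int_{\T^d}\D_\eta dxdt<\infty$ for an admissible entropy $\eta$. By Theorem
\ref{thm.reg}, the time translates of $u$ are equicontinuous. Their limits have zero production, so
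they equal the conserved mean value $\bar u\in(0,\infty)^2$. Thus, $u(t)\to\bar u$ uniformly. For
large $t$, the solution is therefore positive and smooth, with uniformly bounded derivatives. The
relative entropy $H$ from Section \ref{sec.eps} then satisfies, by Poincar\'e's inequality,
$$
 \frac d{dt}\int_{\T^d}Hdx\le-c\int_{\T^d}|\na u|^2dx\le-c\int_{\T^d}Hdx.
$$
This gives exponential convergence in $L^2$ and, by interpolation, in every $C^k$ norm.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BeDe96} N.~Ben Abdallah and P.~Degond. On a hierarchy of macroscopic models for
semiconductors. {\em J. Math. Phys.} 37 (1996), 3306--3333.

\bibitem{BeEl09} N.~Ben Abdallah and R.~El Hajj. On hierarchy of macroscopic models for
semiconductor spintronics. Preprint, 2009.

\bibitem{BRZ22} M.~Braukhoff, C.~Raithel, and N.~Zamponi. Partial H\"older regularity for solutions
of a class of cross-diffusion systems with entropy structure. {\em J. Math. Pures Appl.} 166
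(2022), 30--69.

\bibitem{Caf82} L.~Caffarelli. Regularity theorems for weak solutions of some nonlinear systems.
{\em Comm. Pure Appl. Math.} 35 (1982), 833--838.

\bibitem{CaFr79} L.~Caffarelli and A.~Friedman. Continuity of the density of a gas flow in a porous
medium. {\em Trans. Amer. Math. Soc.} 252 (1979), 99--113.

\bibitem{ChHs03} L.~Chen and L.~Hsiao. The solution of Lyumkis energy transport model in
semiconductor science. {\em Math. Meth. Appl. Sci.} 26 (2003), 1421--1433.

\bibitem{CCS77} K.~Chueh, C.~Conley, and J.~Smoller. Positively invariant regions for systems of
nonlinear diffusion equations. {\em Indiana Univ. Math. J.} 26 (1977), 373--392.

\bibitem{DGJ97} P.~Degond, S.~G\'enieys, and A.~J\"ungel. A system of parabolic equations in
nonequilibrium thermodynamics including thermal and electrical effects. {\em J. Math. Pures Appl.}
76 (1997), 991--1015.

\bibitem{FJSZ} G.~Favre, A.~J\"ungel, C.~Schmeiser, and N.~Zamponi. Existence analysis of a
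degenerate diffusion system for heat-conducting fluids. arXiv:2008.05213.

\bibitem{GiSt82} M.~Giaquinta and M.~Struwe. On the partial regularity of weak solutions of
nonlinear parabolic systems. {\em Math. Z.} 179 (1982), 437--451.

\bibitem{HKW77} S.~Hildebrandt, H.~Kaul, and K.-O.~Widman. An existence theorem for harmonic
mappings of Riemannian manifolds. {\em Acta Math.} 138 (1977), 1--16.

\bibitem{Jue09} A.~J\"ungel. {\em Transport Equations for Semiconductors.} Lect. Notes Phys. 773.
Springer, Berlin, 2009.

\bibitem{JPR13} A.~J\"ungel, R.~Pinnau, and E.~R\"ohrig. Existence analysis for a simplified
transient energy-transport model for semiconductors. arXiv:1206.5722.

\bibitem{JSZ} A.~J\"ungel, P.~Shpartko, and N.~Zamponi. Energy-transport models for spin transport
in ferromagnetic semiconductors. arXiv:1604.05480.

\bibitem{LSU68} O.~Lady\v{z}enskaja, V.~Solonnikov, and N.~Ural'ceva. {\em Linear and Quasilinear
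Equations of Parabolic Type.} Amer. Math. Soc., Providence, 1968.

\bibitem{Lax71} P.~Lax. Shock waves and entropy. In: {\em Contributions to Nonlinear Functional
Analysis}, pp.~603--634. Academic Press, New York, 1971.

\bibitem{StJo95} J.~Star\'a and O.~John. Some (new) counterexamples of parabolic systems.
{\em Comment. Math. Univ. Carolin.} 36 (1995), 503--510.

\bibitem{Str88} M.~Struwe. On the evolution of harmonic maps in higher dimensions.
{\em J. Differential Geom.} 28 (1988), 485--502.

\bibitem{ZaJu15} N.~Zamponi and A.~J\"ungel. Global existence analysis for degenerate
energy-transport models for semiconductors. {\em J. Differential Equations} 258 (2015), 2339--2363.

\end{thebibliography}

\end{document}
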